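\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pdim}{\mathrm{Pdim}}

\begin{document}

\title{Exact Agnostic Compression Schemes\\ and the Pseudo-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attias, Hanneke, Kontorovich and Sadigurschi asked whether every family of real functions of pseudo-dimension $d$ has an exact agnostic compression scheme of size $d$ for the absolute loss, or at least one whose size depends only on $d$.
We answer both questions. For no $d$ is it always enough to keep $d$ examples, but a scheme of size $2^{O(d)}$ always exists.
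We also show that for samples with labels $0$ and $1$ the problem is equivalent, up to a constant factor, to the compression of binary families.
\end{abstract}

\section{Introduction}

A best constant approximation to a list of numbers, in the sense of total absolute error, is their median, so it can be stored by keeping one member of the list.
We show that a similar statement holds for every family of functions of finite pseudo-dimension.

Terminology: fix a set $X$ and a nonempty family $\F$ of functions $X\to\R$.
An \emph{example} is a pair $(x,y)\in X\times\R$, with \emph{position} $x$ and \emph{label} $y$.
A \emph{sample} $S$ is a nonempty finite multiset of examples. The labels are arbitrary, and a position may occur with several labels.
The \emph{loss} of a function $h:X\to\R$ is $L_S(h)=\sum_{(x,y)\in S}|h(x)-y|$.
We write $[P]$ for the truth value of a statement $P$. Logarithms are binary.

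\begin{defi}[Littlestone and Warmuth \cite{LW}; David, Moran and Yehudayoff \cite{DMY}]\label{def:scheme}
A \emph{$(k,b)$-scheme} is a pair of maps $(\alpha,\beta)$, where
\begin{itemize}
\item $\alpha$ assigns to each sample $S$ a \emph{message}, consisting of a sequence of $k$ examples of $S$ (repetitions allowed) and a string of $b$ bits,
\item $\beta$ assigns to each possible message a function $X\to\R$, not necessarily from $\F$.
\end{itemize}
Its \emph{size} is $k+b$. It is an \emph{exact agnostic} scheme for $\F$ if every sample $S$ satisfies
\[L_S\bigl(\beta(\alpha(S))\bigr)\le\inf_{f\in\F}L_S(f).\]
\end{defi}

\begin{remark}
Shorter messages can be padded at the cost of $O(\log 2k)$ further bits. If the kept examples have to form an unordered set, then $k\lceil\log k\rceil$ further bits restore the sequence. Neither of our two answers depends on these conventions.
\end{remark}

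\begin{defi}[Pollard \cite{P}]
The \emph{pseudo-dimension} $\pdim(\F)$ is the VC-dimension of the family of the functions $(x,t)\mapsto[f(x)\ge t]$ on $X\times\R$, where $f\in\F$.
We denote by $d^*$ the dual VC-dimension of this family. This is the largest $n$ for which there are $f_1,\dots,f_n\in\F$ such that $([f_i(x)\ge t])_{i\le n}$ takes all $2^n$ values.
\end{defi}

Throughout, $d=\pdim(\F)\ge1$. By a theorem of Assouad \cite{As}, $1\le d^*<2^{d+1}$.

For a binary family one usually considers only samples labeled by a member of the family, and asks for a binary function that reproduces all the labels.
Let $K=K(d)$ be the least positive integer such that every binary family of VC-dimension at most $d$ has a $(K,K)$-scheme in this sense.
Floyd and Warmuth \cite{FW} conjectured a linear bound. Moran and Yehudayoff \cite{MY} proved $K=2^{O(d)}$, and recently Cai et al.~\cite{Cai} proved $K=O(d^2\log^2 2d)$.

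Real functions behave differently. David, Moran and Yehudayoff \cite{DMY} showed that for the squared loss even the constant functions have no exact agnostic scheme of bounded size.
Attias, Hanneke, Kontorovich and Sadigurschi \cite{AHKS} extended this to the $\ell_p$ loss for all $1<p<\infty$. For the absolute loss, in contrast, they gave a scheme of linear size for affine functions.
They asked whether every family has an exact agnostic scheme of size $d$ for the absolute loss, and if not, whether the size can be $O(d)$, or at least some function of $d$.
As far as we know, all earlier bounded schemes for general real families either assume that the labels come from $\F$ or allow an additive error \cite{HKS,AHKS,AHR,Cai}.

We prove that size $d$ is not enough (Theorem~\ref{thm:lower}), and that size $2^{O(d)}$ is enough (Theorem~\ref{thm:upper}). The upper bound is polynomial in $d$ and $d^*$.
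We do not decide whether $O(d)$ is enough; a positive answer would imply $K=O(d)$.

Our upper bound has a parallel in the work of P\'alv\"olgyi and Tardos \cite{PT} on unlabeled compression, where the choice of the kept positions is the only carrier of information.
They measure this information by counting the subsets of a sample against the functions that have to be told apart. In their schemes for joins, the positions kept in one factor tell the decoder how to read the others.
We use the positions to send numbers of unbounded length. Roughly speaking, either the sample has enough distinguishable subsets to encode as many digits of a good function as we need, or it falls into so few classes that improving the function on one class pays for all the missing digits.

\section{Lower bound for joins of chains}

For $M\ge1$ let $R_M$ be the family on $\N^M$ consisting of the functions
\[f_{j,t}(x)=\frac{j-1+[x_j\le t]}{M}\qquad(1\le j\le M,\ t\in\N).\]
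Any two of these functions are pointwise comparable, so $\pdim(R_M)=1$. The family $R_1$ consists of the thresholds on a line.

As in \cite{PT}, the \emph{join} $\F*\G$ consists of those functions on the disjoint union of the two domains whose restrictions belong to $\F$ and $\G$, respectively. The pseudo-dimension is additive under joins. Thus the join $R_M*R_1^{*(d-1)}$ of $R_M$ with $d-1$ copies of $R_1$ has pseudo-dimension $d$.

We will use the product Ramsey theorem \cite{GRS}. It says that for given $a,c,n,k_1,\dots,k_a$ and sufficiently large sets $V_i$, every $c$-coloring of $\binom{V_1}{k_1}\times\dots\times\binom{V_a}{k_a}$ is constant on $\binom{A_1}{k_1}\times\dots\times\binom{A_a}{k_a}$ for some $n$-element sets $A_i\subseteq V_i$.

\begin{thm}\label{thm:lower}
For all $d\ge1$ and $b\ge0$, if $M$ is large enough, then $R_M*R_1^{*(d-1)}$ has no exact agnostic $(d,b)$-scheme. This holds even if all labels are $0$ or $1$.
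\end{thm}

\begin{proof}
Suppose that there is such a scheme. We may truncate its outputs to $[0,1]$, as this does not increase the loss. Put $m=2M$.
The domain $X$ has $d$ parts, a \emph{grid} $\N^M$ and $d-1$ \emph{lines}, with $M+d-1$ coordinate axes altogether.

A sequence $T\in X^d$ of positions gives $2^{d+b}$ outputs $h$, one for each choice of the labels and the bits.
Color $(T,z)\in X^{d+1}$ by the list of the corresponding numbers $\lfloor m\,h(z)\rfloor$. There are at most $c=(m+1)^{2^{d+b}}$ colors.
If $(T,p)$ and $(T,q)$ have the same color, then the loss of each such $h$ on the two examples $(p,1)$ and $(q,0)$ is
\begin{equation}\label{eq:pair}
1-h(p)+h(q)>1-1/m.
\end{equation}

The \emph{type} of a tuple records the part containing each entry and, for each axis, the relations $<,=,>$ between the coordinates of the entries on that axis.
The tuples of a given type correspond to the choices of one subset of prescribed size on each axis.
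Apply the product Ramsey theorem once for each type. We obtain $2m$ numbers on each axis such that the color of a tuple built from these numbers depends only on its type. From now on we use only these numbers.

Suppose that $T$ has one entry in each part. Let $x$ be its entry in the grid, and let $z$ be a grid point that differs from $x$ in every coordinate.
The type of $(T,z)$ is determined by the order in which $T$ lists the parts and by the sign vector $u\in\{-1,1\}^M$ of $z-x$.
Let $\chi(u)$ be the list of the $d!$ colors belonging to $u$.
For large $M$ we have $c^{2\cdot d!}<2^M$, so there are $u\ne v$ with $\chi(u)=\chi(v)$ and $\chi(-u)=\chi(-v)$.
Exchanging them if necessary, we have $u_j=-1$ and $v_j=1$ for some $j$.

Define grid points $p_1,\dots,p_m,q_1,\dots,q_m$ by placing them on the $i$th axis in the order
\[
p_1,q_1,p_2,q_2,\dots,p_m,q_m\ \text{ if }u_i=v_i,\qquad
q_1,\dots,q_m,p_1,\dots,p_m\ \text{ if }u_i\ne v_i.
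\]
The order is increasing if $u_i=1$ and decreasing if $u_i=-1$.
For $l<l'$, the differences $p_{l'}-p_l$, $q_{l'}-q_l$ and $p_{l'}-q_l$ have sign vector $u$, while $q_{l'}-p_l$ has sign vector $v$.

Let $S$ contain the examples $(p_l,1)$ and $(q_l,0)$ for all $l$. On each line take two numbers $p<q$, and add $2m$ copies of both $(p,1)$ and $(q,0)$.
A threshold has loss $0$ on each line. On the $j$th axis of the grid every $p_l$ is below every $q_{l'}$, so some $f_{j,t}$ has loss $m(1-1/M)=m-2$ on the grid.
Hence the family contains a function of loss $m-2$.

Let $T$ be the sequence of positions kept from $S$, and let $h$ be the output.
If $T$ misses a line, then the two points of that line satisfy \eqref{eq:pair}, and $L_S(h)>2m(1-1/m)>m-2$.
Otherwise $T$ has at most one entry in the grid.
If it has none, then $(T,p_l)$ and $(T,q_l)$ have the same type for every $l$.
If it has one, say $x$, then for every $l$ with $x\notin\{p_l,q_l\}$ the sign vectors of $p_l-x$ and $q_l-x$ are both in $\{u,v\}$ or both in $\{-u,-v\}$.
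In either case \eqref{eq:pair} holds for at least $m-1$ pairs, so $L_S(h)>(m-1)(1-1/m)>m-2$. This is a contradiction.
\end{proof}

\section{Upper bound for all families}

In this section we prove our main result.

\begin{thm}\label{thm:upper}
Every family of pseudo-dimension $d$ has an exact agnostic $(k,b)$-scheme with
\[k=O(dd^*+K)\qquad\text{and}\qquad b=O(dd^*+K\log 2d^*).\]
In particular, it has one of size $O(dd^*+d^3\log^2 2d)$, which is $2^{O(d)}$.
\end{thm}

We construct $\beta$ so that for every sample $S$ and every $f\in\F$ some message from $S$ gives an output of loss at most $L_S(f)$.
This suffices even if the infimum in Definition~\ref{def:scheme} is not attained, as $S$ has finitely many messages and $\alpha$ can take the best one.

So let $S$ and $f$ be given, and let $Y$ be the set of positions in $S$. The message will have several parts, each padded to a fixed length.
A part \emph{describes} an object if the object is obtained from this part and the earlier ones by a rule that does not depend on $S$ or $f$.

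Let $\overline\F$ be the closure of $\F$ in the compact product space $[-\infty,\infty]^X$.
A \emph{test} is a condition on $g\in\overline\F$ of the form $g(x)\ge t$ or $g(x)>t$, with $t\in\R$.
The incidence relation between $\overline\F$ and the tests still has VC-dimension $d$ and dual VC-dimension $d^*$.
Indeed, given finitely many functions and tests, we can move each threshold slightly so that no outcome changes and no equality occurs. Then we can replace the functions by nearby members of $\F$.

The first step is to separate the values of $f$ from the labels.

\begin{lem}\label{lem:between}
With $O(dd^*)$ examples and bits we can describe functions $g_1,\dots,g_u:X\to\R$, where $u=O(d^*)$, such that for every $(x,y)\in S$ some $g_i(x)$ lies in the closed interval with endpoints $f(x)$ and $y$.
\end{lem}

\begin{proof}
We use the following known results, in which $C$ is an absolute constant.
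\begin{itemize}
\item Consider a set system of VC-dimension at most $v\ge1$ on a finite probability space. For every $r\ge Cv$ there is a sequence of $r$ points in which the frequency of each set is within $1/4$ of its probability \cite{VC}. There are also at most $Cv$ points that meet every set of probability at least $1/4$ \cite{HW}.
\item Given an odd number $r\ge3$ of linear orders on a finite set, there is a subset $D$ of size at most $Cr\log r$ with the following property. For every element outside $D$, some element of $D$ precedes it in more than half of the orders \cite{ABKKW}.
\end{itemize}

Call $g\in\overline\F$ \emph{good} for $(x,y)\in S$ if $g(x)$ lies in the closed interval with endpoints $f(x)$ and $y$.
This is decided by two tests. By the Sauer--Shelah lemma, the functions therefore give at most $(\sum_{i\le d}\binom ni)^2$ patterns of goodness on $n$ examples, and the examples give at most $(\sum_{i\le d^*}\binom ni)^2$ patterns on $n$ functions.
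So goodness has VC-dimension $O(d)$ and dual VC-dimension $O(d^*)$. Fix an odd $r=O(d)$, $r\ge3$, depending only on $d$ and large enough for the first result.

Let $T=((x_i,y_i))_{i\le r}$ be any sequence of examples and let $\sigma\in\{-1,1\}^r$. For $g\in\overline\F$ put
\[c_i(g)=\begin{cases}\sigma_i(g(x_i)-y_i)&\text{if this is nonnegative,}\\ \infty&\text{otherwise.}\end{cases}\]
Say that $g$ \emph{beats} $g'$ if $c_i(g)\le c_i(g')$ for more than half of the indices $i$. Every function beats itself.
Put $w=\lceil Cr\log r\rceil$. Order any finite subfamily of $\F$ by each $c_i$, breaking ties arbitrarily. The second result gives a $w$-tuple of functions such that every member of the subfamily is beaten by an entry of the tuple.

The set $\{g:c_i(g)\le c\}$ is closed for every $c\in[0,\infty]$. Hence the tuples in $\overline\F^{\,w}$ with an entry that beats a given $g'$ form a closed set.
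By compactness, a single tuple works for all $g'\in\F$. Fix such a tuple $D(T,\sigma)$ for all $T$ and $\sigma$. This choice does not involve $S$ or $f$.

If $T$ is taken from $S$, let $\sigma^T_i=1$ when $f(x_i)\ge y_i$, and $\sigma^T_i=-1$ otherwise.
With these signs, $c_i(g)\le c_i(f)$ says exactly that $g$ is good for $(x_i,y_i)$. So some entry of $D(T,\sigma^T)$ is good for more than half of $T$.
Let $\G$ be the finite set of all entries of all the tuples $D(T,\sigma^T)$.
By the first result, for every distribution on $S$ some member of $\G$ is good with probability at least $1/4$.
By the minimax theorem, there is a distribution on $\G$ under which, for each example of $S$, the functions good for it have probability at least $1/4$.
Applying the first result to the dual system, we get $g_1,\dots,g_u\in\G$ with $u=O(d^*)$ such that each example has a good function among them.

Each $g_i$ is described by $r$ examples, $r$ signs and an index at most $w$. Finally, replace all infinite values of these functions by $0$.
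\end{proof}

The next lemma compares $f$ with functions that are already known to the decoder.

\begin{lem}\label{lem:compare}
Suppose that $\gamma_1,\dots,\gamma_v:X\to\R$ have been described. With $K$ further examples and $K(\lceil\log v\rceil+3)$ bits we can describe a map $X\to\{-1,0,1\}^v$ that gives the signs of the numbers $f(x)-\gamma_i(x)$ for every $x\in Y$. Only the positions of these $K$ examples are used.
\end{lem}

\begin{proof}
Each $g\in\F$ defines a binary function on $X\times\{1,\dots,v\}\times\{\ge,>\}$ by $(x,i,\circ)\mapsto[g(x)\circ\gamma_i(x)]$. These functions form a family of VC-dimension at most $d$.
Compress the sample consisting of all triples with $x\in Y$, labeled by $f$, to $K$ labeled triples and $K$ bits.
For each kept triple $(x,i,\circ)$, keep an example with position $x$, and write down $i$, $\circ$ and the binary label of the triple.
\end{proof}

We now make the loss linear. For $x\in Y$ let $a(x)$ be the number closest to $f(x)$ among $g_1(x),\dots,g_u(x)$, the smaller one in case of a tie.
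If $f(x)$ lies strictly between two consecutive ones of these numbers, define $e(x)$ so that these two are $a(x)$ and $a(x)+e(x)$, and put $q(x)=(f(x)-a(x))/e(x)$.
Otherwise put $e(x)=q(x)=0$. In both cases $0\le q(x)\le1/2$.

The numbers $a(x)$ and $e(x)$ are determined by comparing $f(x)$ with all the numbers $(g_i(x)+g_j(x))/2$.
So by Lemma~\ref{lem:compare}, with $K$ examples and $O(K\log 2d^*)$ bits we can describe extensions of $a$ and $e$ to $X$. (Where the reported signs do not come from a real number, both are set to $0$.) We denote the extensions by the same letters.

Let $(x,y)\in S$. If $e(x)\ne0$, then by Lemma~\ref{lem:between} the label $y$ is not strictly between $a(x)$ and $a(x)+e(x)$. So $|a(x)+te(x)-y|$ is an affine function of $t\in[0,1]$, which is trivially true if $e(x)=0$.
Summing over $S$, we get weights $\omega:Y\to\R$ such that
\begin{equation}\label{eq:linear}
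L_S(a+pe)=L_S(a)+\sum_{x\in Y}\omega(x)p(x)\qquad\text{for every }p:Y\to[0,1].
\end{equation}
If $e(x)=0$, then either $a(x)=f(x)$, or all the $g_i(x)$ are on the same side of $f(x)$. In the latter case $a(x)$ lies between $f(x)$ and $y$, again by Lemma~\ref{lem:between}. Since $a+qe=f$ wherever $e\ne0$ on $Y$, we have
\begin{equation}\label{eq:target}
L_S(a+qe)\le L_S(f).
\end{equation}
It remains to describe a function $p:X\to[0,1]$ with $\sum\omega p\le\sum\omega q$.

For $n\ge1$ let $q_n=2^{-n}\lfloor2^nq\rfloor$. Its values lie in $D_n=\{0,2^{-n},2\cdot2^{-n},\dots,1/2\}$, and $|D_n|\le2^n$.
We can find $q_n(x)$ by comparing $f(x)$ with $a(x)+te(x)$ for all $t\in D_n$.
By Lemma~\ref{lem:compare} this takes $K$ positions and at most $\kappa n$ bits, where $\kappa=4K$.
Thus the decoder, who knows $a$ and $e$, has functions
\[Q_{T,n,i}:X\to D_n\qquad(T\in X^K,\ n\ge1,\ 1\le i\le2^{\kappa n}),\]
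and for every $n$ there are $T_n\in Y^K$ and $i_n$ such that $Q_{T_n,n,i_n}=q_n$ on $Y$.
The difficulty is that we cannot afford to write down $n$ or $i_n$ when $n$ is large.

Call two points of $X$ \emph{$(T,n)$-equivalent} if every $Q_{T,j,i}$ with $j\le n$ takes the same value on them. For $n=0$ all points are equivalent.
The number of $(T,n)$-classes is at most
\begin{equation}\label{eq:classes}
\prod_{j=1}^n(2^j)^{2^{\kappa j}}\le2^{n^22^{\kappa n}}\le2^{2^{(\kappa+2)n}}.
\end{equation}
The following lemma uses no bits at all. All the information is in the choice of the positions.

\begin{lem}\label{lem:positions}
Suppose that $T$ has been described, and let $s=4\kappa+10$. There are decoding rules, independent of $n$, with the following properties for every $n\ge1$.
\begin{itemize}
\item[(a)] For every $(T,n)$-class $C$ that meets $Y$, three points of $Y$ describe a set $C'\subseteq X$ with $C'\cap Y=C\cap Y$.
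\item[(b)] If $Y$ meets at least $2^{n/2}$ of the $(T,n)$-classes, then for every $i\le2^{\kappa n}$ some $s+2$ points of $Y$ describe the pair $(n,i)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta(x,x')$ be the least $j$ for which $x$ and $x'$ are not $(T,j)$-equivalent, and let it be $0$ if there is no such $j$.
Choose $x,x'\in Y$, possibly equal, with $j=\delta(x,x')$ as large as possible subject to $j\le n$.
If two points of $Y$ are not $(T,n)$-equivalent, then their $\delta$ is between $1$ and $n$, hence at most $j$. So $(T,j)$-equivalence and $(T,n)$-equivalence coincide on $Y$.
In both parts we keep $x$ and $x'$, which describe $j$.

For (a), keep a point of $C\cap Y$ as well, and let $C'$ be its $(T,j)$-class.

For (b), we need a map $\varphi$, depending only on the $(T,j)$-classes, from the $s$-tuples of these classes to the pairs $(n,i)$ with $n\ge1$ and $1\le i\le2^{\kappa n}$. We require that for every such pair with $n\ge j$, and every set $P$ of $\lceil2^{n/2}\rceil$ classes, some tuple in $P^s$ is mapped to $(n,i)$.
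Given $\varphi$, we choose $P$ among the classes that meet $Y$, and keep a point of $Y$ from each entry of a suitable tuple.

Choose the values of $\varphi$ independently, giving $(n,i)$ probability $2^{-(\kappa+1)n}$. These probabilities add up to $1$.
For fixed $n$, $i$ and $P$ there are at least $2^{sn/2}=2^{(2\kappa+5)n}$ tuples, so the requirement fails with probability at most
\[\exp\bigl(-2^{(\kappa+4)n}\bigr)\le2^{-2\cdot2^{(\kappa+3)n}}.\]
Since $j\le n$ and $|P|\le2^n$, by \eqref{eq:classes} there are at most $2^{2^{(\kappa+3)n}}$ choices of $P$.
So the probability that any requirement fails is at most
\[\sum_{n\ge1}2^{\kappa n-2^{(\kappa+3)n}}\le\sum_{n\ge1}2^{-3n}<1.\]
Thus a suitable $\varphi$ exists, and we fix one for each $T$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m_n$ be the number of $(T_n,n)$-classes that meet $Y$.
Let $N$ be the largest $n>5$ with $m_n\ge2^{n/2}$, or $N=5$ if there is none. This is well defined, as $m_n\le|Y|$.

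We describe $Q=Q_{T_N,N,i_N}$ as follows. We keep $T_N$, and use one bit to tell whether $N=5$. If so, we write down $i_N$ with $5\kappa$ bits. If not, we describe $(N,i_N)$ by Lemma~\ref{lem:positions}(b).

For $C\subseteq X$ write $\omega(C)=\sum_{x\in C\cap Y}\omega(x)$.
Among the empty set and all $(T_n,n)$-classes with $n>N$, choose a set $C$ that minimizes $\omega(C)$. The minimum exists because $Y$ is finite. Put $\Gamma=-\omega(C)\ge0$.
We use one bit to tell whether $\Gamma=0$, in which case we let $C'=\emptyset$.
Otherwise we keep the sequence $T_n$ belonging to $C$, and describe a set $C'$ with $C'\cap Y=C\cap Y$ by Lemma~\ref{lem:positions}(a).
The output is
\[h=a+pe,\qquad\text{where } p(x)=Q(x)+\tfrac12[x\in C'].\]
As $0\le Q\le1/2$, we have $0\le p\le1$. The message is summarized in Table~\ref{tab:message}, and it has the claimed length.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
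\hline
\textit{Described object} & \textit{Examples} & \textit{Bits}\\ \hline\hline
$g_1,\dots,g_u$ & $O(dd^*)$ & $O(dd^*)$\\ \hline
$a$ and $e$ & $K$ & $O(K\log 2d^*)$\\ \hline
$Q$ & $K+s+2$ & $5\kappa+1$\\ \hline
$C'$ & $K+3$ & $1$\\ \hline
\end{tabular}
\caption{The parts of the message.}\label{tab:message}
\end{table}

Let $A_n$ be the set of those $x\in Y$ for which $2^nq_n(x)$ is odd. Then for $x\in Y$,
\[q(x)=q_N(x)+\sum_{n>N}2^{-n}[x\in A_n].\]
The function $q_n$ is constant on the intersection of $Y$ with any $(T_n,n)$-class. So $A_n$ is a disjoint union of at most $m_n$ such intersections, and for $n>N$ we get $\omega(A_n)\ge-m_n\Gamma\ge-2^{n/2}\Gamma$.
Since $N\ge5$ and $\sum_{n\ge6}2^{-n/2}<1/2$, it follows that
\[\sum_Y\omega q\ \ge\ \sum_Y\omega q_N-\Gamma\sum_{n>N}2^{-n/2}\ \ge\ \sum_Y\omega q_N-\frac\Gamma2\ =\ \sum_Y\omega p.\]
By \eqref{eq:linear} and \eqref{eq:target}, $L_S(h)\le L_S(a+qe)\le L_S(f)$.
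\end{proof}

\section{Further results}

The dual dimension entered only through Lemma~\ref{lem:between}. That lemma is not needed if the possible labels are known in advance.

\begin{prop}\label{prop:labels}
For samples whose labels lie in a fixed set of $\lambda$ numbers, every family of pseudo-dimension $d$ has an exact agnostic scheme of size $O(K\log2\lambda)$, which is $O(d^2\log^2 2d\,\log2\lambda)$.
For the labels $0$ and $1$, the smallest size that works for all families of pseudo-dimension at most $d$ is $\Theta(K)$.
\end{prop}

\begin{proof}
Take the $\lambda$ possible labels, as constant functions, for $g_1,\dots,g_u$. They have the property in Lemma~\ref{lem:between} and need no description. The rest of the proof is unchanged.

Conversely, consider an exact agnostic scheme for a binary family. On a sample labeled by a member of the family its output has loss $0$. Rounding the outputs gives a binary scheme of the same size.
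\end{proof}

Exact schemes of bounded size do not exist in general for the $\ell_p$ loss with $1<p<\infty$. We can, however, get within a factor $1+\varepsilon$ of the optimal $\ell_p$ error, keeping a number of examples that does not depend on $\varepsilon$. The guarantee even holds for each example separately.

\begin{prop}
For every $0<\varepsilon\le1$ there is a decoder for messages of $O(dd^*+K)$ examples and $O(dd^*+K\log(2d^*/\varepsilon))$ bits with the following property. For every sample $S$ and every $f\in\F$, some message from $S$ gives an output $h$ with
\[|h(x)-y|\le(1+\varepsilon)|f(x)-y|\qquad\text{for all }(x,y)\in S.\]
\end{prop}

\begin{proof}
Let $n=\lceil\log(2/\varepsilon)\rceil$. Describe $a$ and $e$ as before, keep $T_n$, write down $i_n$, and output $h=a+Q_{T_n,n,i_n}e$.
Let $(x,y)\in S$. If $e(x)=0$, we have seen that $|a(x)-y|\le|f(x)-y|$.
Otherwise $h(x)$ lies between $a(x)$ and $f(x)$, within $2^{-n}|e(x)|$ of $f(x)$.
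If $y$ is on the same side of $f(x)$ as $a(x)$, then $a(x)$ lies between $f(x)$ and $y$, so $h(x)$ is at least as close to $y$ as $f(x)$.
If $y$ is on the other side, then $|f(x)-y|\ge|e(x)|/2$, so $|h(x)-f(x)|\le\varepsilon|f(x)-y|$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:upper} uses only two properties of the loss $t\mapsto|t-y|$ of an example: it is affine on both closed half-lines ending at $y$, and it is smallest at $y$.
So the same decoder works for every loss with these properties, even if the two slopes vary from example to example and are unknown to the decoder. This covers weighted samples, quantile regression, and the hinge loss with labels $\pm1$.
\end{remark}

\subsubsection*{Summary of main open questions}

\begin{itemize}
\item Can $d^*$ be replaced by a polynomial in $d$ in Lemma~\ref{lem:between}? This would give exact agnostic schemes of polynomial size for all families.
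\item Is there always an exact agnostic scheme of size $O(K)$, as there is for the labels $0$ and $1$?
\item How many examples must be kept when $d=1$ and the number of bits is bounded by an absolute constant? By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the answer is a constant that is at least $2$.
\end{itemize}

\subsection*{Remarks and acknowledgment}

Besides the joins of \cite{PT}, several earlier ideas are used above.
The minimax argument followed by sampling in the dual system, in Lemma~\ref{lem:between}, is that of Moran and Yehudayoff \cite{MY}.
Lemma~\ref{lem:compare} is a variant of the reductions to binary families by Attias, Hanneke and Ramaswami \cite{AHR}.
Chernikov \cite{Ch} uses sample points as pointers into a fixed list of unbounded length, and our use of $\delta(x,x')$ in Lemma~\ref{lem:positions} is in the same spirit.
Ramsey's theorem was applied to lower bounds for agnostic compression in \cite{DMY}.

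\end{document}
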